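# Asymptotically optimal tests of composite hypotheses for a Lévy-driven storage system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider composite hypotheses on the input of a Lévy-driven storage system whose workload is observed at discrete epochs. We construct a single sequential test of level $\alpha$ that needs about $\log(1/\alpha)/I$ observations on average, and we prove that the constant $I$, a minimal relative entropy rate, cannot be improved. The true input may be any non-monotone Lévy process, stable or not, and no moments are required. Under Poisson sampling the null hypothesis may be an arbitrary set of spectrally positive inputs. Under equidistant or other renewal sampling it may be any compact set of Lévy inputs. For subordinator input we also determine exactly which hypotheses are testable.

**Keywords.** Lévy-driven storage system ∘ composite hypotheses ∘ sequential test ∘ relative entropy ∘ stability

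## 1. Introduction

Someone who monitors a storage system typically sees the workload at a sequence of epochs, whereas the hypotheses of interest concern the input. The observations are dependent, and they need not even reveal whether the buffer ran empty between two epochs. One wants to know which hypotheses can be tested from such data, and how many observations this takes.

Mandjes and Ravner [12] studied two simple hypotheses, with subordinator input and Poisson sampling. They proposed two tests, both based on whether or not an observation equals zero. They left four problems open: using the remaining information in the sample, more general Lévy input, composite hypotheses, and equidistant sampling. They also named the detection of instability and of changepoints as goals. The present paper treats these problems together, and finds the optimal sample size as the level tends to zero.

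*Contributions.* We give one test, which depends on the null hypothesis but not on the alternative.

- Its expected sample size is at most $(1+o(1))\log(1/\alpha)/I$, for an explicit constant $I$. Every test of level $\alpha$ needs that many observations with probability tending to one (Theorem 4). The lower bound holds for almost every initial workload if the system is stable, and for large initial workloads otherwise.
- Under Poisson sampling nothing is assumed about a spectrally positive null hypothesis: it need not be closed, convex or tight. This rests on a compactness property of the transition densities (Proposition 2), which is of interest in itself.
- In the model of [12], a null hypothesis can be tested with power one if and only if the true Laplace exponent is not a pointwise limit of null exponents. At every finite load other than one, our test is optimal from every initial workload (Theorem 8).

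Optimal two-sided tests and optimal detection of a change to an unstable input follow as corollaries.

*Background and related literature.* Most work on sampled workloads concerns estimation; see [17, 13] and, for possibly unstable M/G/1 queues, [7]. We know of no earlier optimality result for tests in this setting.

For i.i.d. data, the study of the expected sample size of power-one tests goes back to [18]; see [1] for general lower bounds. Shekhar [22] builds optimal tests from the Donsker–Varadhan formula, for convex compact nulls and under further conditions. Ram and Ramdas [15] treat weakly compact nulls. For arbitrary i.i.d. nulls the optimal constant is a limit of optimization problems over blocks of growing length, and it can be smaller than the minimal relative entropy [16, 4]. For Markov data, Sethi et al. [21] obtain the optimal constant for ergodic chains on a finite state space and compact nulls. Our chain has an unbounded continuous state space and may be null recurrent or transient. Even so, in the Poisson case a one-step formula holds for every spectrally positive null.

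Several ingredients are borrowed. Test functions from the Donsker–Varadhan formula are used in [22], minimizing a martingale over the null is the principle of [23], and the changepoint rule is Lorden's [11]. The transition law at an exponential time is known in terms of scale functions [14, 9], as is the log-concavity of these functions.

*Organization.* Section 2 describes the model and the objective. Section 3 identifies the limits of Poisson-sampled systems. Section 4 presents the test and the main theorem. Section 5 covers subordinator input, two-sided tests and changepoints, and Section 6 concludes. Two longer proofs are in the appendix.

## 2. Model, preliminaries, objectives

### 2.1. Model

The net input is a real Lévy process $X$, and the workload is
$$V(t)=X(t)+\max\Big\{V(0),-\inf_{s\le t}X(s)\Big\}.$$
Let $T_1,T_2,\ldots$ be i.i.d. positive random variables with a known law, independent of $X$, and put $S_n=T_1+\dots+T_n$. As in [12], the data are the values $V_n=V(S_n)$, $n\ge0$. Define
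$$A_n=X(S_n)-X(S_{n-1}),\qquad L_n=X(S_{n-1})-\inf_{S_{n-1}\le t\le S_n}X(t),\qquad B_n=A_n+L_n .$$
These triples are i.i.d. copies of a triple $(A,L,B)$, and
$$V_n=\max\{V_{n-1}+A_n,\;B_n\}. \tag{1}$$
In particular $V_n$ is nondecreasing in $V_0$. We call step $n$ *reflected* if $V_{n-1}<L_n$. In any other step $V_n-V_{n-1}=A_n$.

Inputs, that is, laws of $X$, are denoted by $P$ and $Q$. We write $P(x,\mathrm dy)$ for the transition kernel of (1), $P^\circ$ for the law of $A$, and $P_x$ for the law of the data given $V_0=x$.

The letter $Q$ always denotes the true input, and $\mathrm E$ and $\mathrm E_x$ are expectations under $Q$ unless stated otherwise. We assume that $Q$ is *non-monotone*: neither $X$ nor $-X$ is a subordinator. Then $A$ takes both signs with positive probability [20, Thm. 24.11]. We call $Q$ *stable* if $X(t)\to-\infty$ almost surely. The following facts are standard [2, Ch. IX].

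- If $Q$ is stable, the law $\pi$ of $\sup_tX(t)$ is invariant and the stationary chain is ergodic. Solutions of (1) with different initial values eventually coincide. The law $\pi$ has unbounded support, and $\pi[0,c]>0$ for all $c>0$.
- If $Q$ is unstable, then $V_n\to\infty$ in probability.

### 2.2. Poisson sampling

Let the $T_n$ be exponential with rate $\xi$. Let $X$ be *spectrally positive*, by which we mean that it has no negative jumps and is not a subordinator. Put $\varphi(s)=\log \mathrm E\,e^{-sX(1)}$, and let $\theta>0$ solve $\varphi(\theta)=\xi$.

By the Wiener–Hopf factorization, $L$ is exponential with rate $\theta$ and independent of $B$, and $B$ is distributed as $\sup_{t\le T_1}X(t)$. With $u=\mathrm P(B=0)$,
$$\mathrm E_x e^{-sV_1}=\frac{\xi}{\xi-\varphi(s)}\Big(e^{-sx}-\frac s\theta e^{-\theta x}\Big),\qquad P(x,\{0\})=ue^{-\theta x}, \tag{2}$$
where the value at $s=\theta$ is given by continuity [3, Ch. 4].

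Let $W$ be the $\xi$-scale function of $-X$; it is positive and continuous on $(0,\infty)$. We use two facts from [9, Ch. 8]. First, $\mathrm P(B\in\mathrm dy)=(\xi/\theta)W(\mathrm dy)-\xi W(y)\,\mathrm dy$. Equivalently,
$$v(y):=\mathrm E\big[e^{-\theta B};B\le y\big]=\frac{\xi}{\theta}e^{-\theta y}W(y),\qquad y\ge0 .$$
We put $v(y)=0$ for $y<0$. Second, for $a,\delta>0$, if $\sigma$ is the first passage time of $-X$ above $\delta$, then
$$\frac{W(a)}{W(a+\delta)}=\mathrm E\big[e^{-\xi\sigma};\,-X(t)\ge-a\text{ for all }t\le\sigma\big]. \tag{3}$$

### 2.3. Hypothesis testing

A null hypothesis is a nonempty set $\mathrm H_0$ of inputs. A test is a stopping time $\tau$ of the data, and it rejects $\mathrm H_0$ if $\tau<\infty$. Let $\mathscr T_\alpha$ be the class of tests of level $\alpha$, meaning that $P_x(\tau<\infty)\le\alpha$ for all $P\in \mathrm H_0$ and $x\ge0$. Throughout, $b=\log(1/\alpha)$. Our objective is to minimize $\mathrm E_x\tau$ over $\mathscr T_\alpha$ as $\alpha\downarrow0$, for all $Q$ at once, in two settings.

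- **Setting 1.** The law of the $T_n$ is arbitrary. The set $\mathrm H_0$ consists of arbitrary Lévy inputs, and is compact for weak convergence of $X(1)$.
- **Setting 2.** The sampling is Poisson, and $\mathrm H_0$ is any set of spectrally positive inputs.

In both settings $Q$ may have jumps of either sign.

For a probability measure $\mu$ and a measure $\mu'$ of mass at most one, let $\mathrm{KL}(\mu\,|\,\mu')=\int\log(\mathrm d\mu/\mathrm d\mu')\,\mathrm d\mu$ if $\mu\ll\mu'$, and $\infty$ otherwise. It is nonnegative, and zero only if $\mu=\mu'$. With $(\pi\otimes P)(\mathrm dx,\mathrm dy)=\pi(\mathrm dx)P(x,\mathrm dy)$, define
$$K(Q,P)=\begin{cases}\mathrm{KL}(\pi\otimes Q\,|\,\pi\otimes P)&\text{if $Q$ is stable,}\\ \mathrm{KL}(Q^\circ\,|\,P^\circ)&\text{if $Q$ is unstable.}\end{cases}$$

## 3. Limits of Poisson-sampled systems

In Setting 2 the least favourable null model need not belong to $\mathrm H_0$, and it need not be a storage system at all. This section finds the models that must be added. All inputs here are spectrally positive, and the sampling is Poisson. Transition densities are taken with respect to $\delta_0$ plus Lebesgue measure, and $v'$ is the right derivative.

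**Lemma 1.** *(i) The function $v$ is log-concave on $(0,\infty)$.*

*(ii) For $y>0$, $0<a<c$ and $j\in\mathbb N$,*
$$\mathrm P(B\le jy)\le j\,\mathrm P(B\le y),\qquad \mathrm P(ja<B\le jc)\ge \mathrm P(a<B\le c)^j .$$

*(iii) The densities of $P(x,\cdot)$ and $P^\circ$ are, for $y>0$ and $z\in\mathbb R$,*
$$\begin{aligned}p(x,0)&=ue^{-\theta x},\qquad p(x,y)=e^{\theta(y-x)}\big(v'(y)+\theta v(y)-\theta v(y-x)\big),\\ p^\circ(z)&=\theta e^{\theta z}\big(v(\infty)-v(z)\big).\end{aligned}\tag{4}$$

*Proof.* (i) The right side of (3) is nondecreasing in $a$. Hence the continuous function $\log W$ is concave, and so is $\log v$.

(ii) Represent $B$ as $\sup_{t\le T_1}X(t)$, and let $\sigma$ be the first passage time of $X$ above a level $a$. On $\{\sigma<T_1\}$, the variable $B-X(\sigma)$ is a copy of $B$ that is independent of the past. Taking $a=(j-1)y$ gives $\mathrm P((j-1)y<B\le jy)\le\mathrm P(B\le y)$, and summing gives the first claim. Next, $a<B\le c$ implies $\sigma<T_1$ and $X(\sigma)\in[a,c]$. Therefore
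$$\mathrm P(a+a'<B\le c+c')\ge\mathrm P(a<B\le c)\,\mathrm P(a'<B\le c'),$$
and the second claim follows by induction.

(iii) By (i), $B$ has density $e^{\theta y}v'(y)$ on $(0,\infty)$. Now use $V_1=(x-L)^++B$ and $A=B-L$, distinguishing between $L\ge x$ and $L<x$ in the former. ∎

We say that inputs $P_k$ *converge to the triple* $(\theta,u,v)$ if $\theta_k\to\theta\in[0,\infty)$, $u_k\to u$, and $v_k(y)\to v(y)$ for all $y>0$. We then put $v(0)=v(0+)$ and $v=0$ on $(-\infty,0)$. Formula (4) defines a kernel $P$ and a measure $P^\circ$, which we call a *limit model*.

A limit model can have mass less than one. Mass disappears at infinity if jumps become very large, and just above zero if many small jumps merge into a drift.

**Proposition 2.** *Every sequence of inputs with bounded $\theta_k$ has a subsequence that converges to a triple. For any convergent sequence the following hold.*

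*(i) Either $u=0$ and $v\equiv0$, or $v$ is positive and log-concave on $(0,\infty)$.*

*(ii) For each $x$, we have $p_k(x,0)\to p(x,0)$, and $p_k(x,\cdot)\to p(x,\cdot)$ in $L^1$ of every compact subset of $(0,\infty)$. If $v\not\equiv0$, the convergence also holds at every $y\ne x$ where $v$ is differentiable.*

*(iii) $p_k^\circ\to p^\circ$ boundedly and almost everywhere. Moreover $p^\circ\le\theta$, and $v(\infty)-v(y)\le e^{-\theta y}$ for $y\ge0$.*

*Proof.* The $v_k$ are nondecreasing with values in $[0,1]$, so Helly's theorem provides the subsequence. By Lemma 1(ii),
$$v_k(y)\ge e^{-\theta_ky}P_k(B\le y)\ge e^{-\theta_ky}\,v_k(jy)/j .$$
So $v$ vanishes everywhere or nowhere on $(0,\infty)$. Since $u_k\le v_k(y)$, this proves (i).

If $v\equiv0$, then $P_k(x,[0,y])\le P_k(B\le y)\le e^{\theta_ky}v_k(y)\to0$, which gives (ii). Otherwise the concave functions $\log v_k$ converge pointwise to the finite function $\log v$. Their derivatives are then locally uniformly bounded, and converge wherever $v$ is differentiable [19, Thms. 10.6 and 24.5]. Now (ii) follows from (4).

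By the definition of $v_k$, we have $v_k(y')-v_k(y)\le e^{-\theta_ky}$ for $0\le y<y'\le\infty$. This gives $p^\circ_k\le\theta_k$, and both bounds pass to the limit. If $\theta=0$, then (iii) follows. If $\theta>0$, the first bound also shows that $v_k(\infty)\to v(\infty)$, so (iii) follows from (4). ∎

In Setting 2, let $\overline{\mathrm H}_0$ be the set of limit models of sequences in $\mathrm H_0$; it contains $\mathrm H_0$. In Setting 1, put $\overline{\mathrm H}_0=\mathrm H_0$. For a limit model, $P_x(\tau\le n)$ denotes the integral of $\prod_{i\le n}p(V_{i-1},V_i)$ over $\{\tau\le n\}$.

**Corollary 3.** *If $\tau\in\mathscr T_\alpha$, then $P_x(\tau\le n)\le\alpha$ for all $P\in\overline{\mathrm H}_0$, $x\ge0$ and $n\in\mathbb N$.*

*Proof.* Only limit models with $v\not\equiv0$ need an argument. For these the products of densities converge almost everywhere, by Proposition 2(ii), and Fatou's lemma applies. ∎

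## 4. An asymptotically optimal test

### 4.1. Construction and main result

We use two countable families of functions, each bounded away from $0$ and $\infty$.

- $\mathscr G_1$ consists of the functions $g(x,y)=G(e^{-x},e^{-y},\mathbf 1\{y=0\})$, where $G$ is a polynomial with rational coefficients that is positive on $[0,1]^2\times\{0,1\}$. In Setting 1 the third variable is omitted.
- $\mathscr G_2$ consists of the functions $g(x,y)=1+f(y-x)$, where $f\ge0$ is continuous, compactly supported and piecewise linear, with rational knots and values.

Enumerate $\mathscr G_1\cup\mathscr G_2$ as $g_1,g_2,\ldots$, and write $Pg(x)=\int g(x,y)P(x,\mathrm dy)$. Define
$$\ell_n(g,P)=\sum_{i=1}^n\log\frac{g(V_{i-1},V_i)}{Pg(V_{i-1})},\qquad \ell_n=\inf_{P\in\mathrm H_0}\;\max_{j\le n}\big(\ell_n(g_j,P)-j\log2\big).$$
The test is
$$\tau_\alpha=\inf\{n\ge1:\ \ell_n\ge b\}.$$
Each $Pg_j$ is continuous, by (1) and (2). Continuous functions on $[0,\infty)$ form a separable metric space under locally uniform convergence. The infimum can therefore be restricted to a countable subset of $\mathrm H_0$, so $\ell_n$ is measurable.

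We use the conventions $1/0=\infty$ and $1/\infty=0$.

**Theorem 4.** *In Settings 1 and 2, the test $\tau_\alpha$ has level $\alpha$. Let $Q$ be any non-monotone Lévy input, and put*
$$I=\inf_{P\in\overline{\mathrm H}_0}K(Q,P).$$
*The infimum is attained. Let $0<t<1/I$ in the lower bounds below.*

*(i) If $Q$ is stable, then*
$$\limsup_{\alpha\downarrow0}\frac{\mathrm E_x\tau_\alpha}{b}\le\frac1I\quad\text{for every }x,\qquad \lim_{\alpha\downarrow0}\ \sup_{\tau\in\mathscr T_\alpha}Q_x(\tau\le tb)=0\quad\text{for $\pi$-a.e. }x .$$

*(ii) If $Q$ is unstable, then*
$$\limsup_{\alpha\downarrow0}\ \sup_{x\ge0}\frac{\mathrm E_x\tau_\alpha}{b}\le\frac1I,\qquad \lim_{\alpha\downarrow0}\ \sup_{\tau\in\mathscr T_\alpha}\ \limsup_{x\to\infty}Q_x(\tau\le tb)=0 .$$

Thus, if $0<I<\infty$, the smallest achievable expected sample size is asymptotic to $\log(1/\alpha)/I$, and $\tau_\alpha$ achieves it. The proof has three steps.

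- Proposition 5 bounds $\mathrm E_x\tau_\alpha$ in terms of a rate $I^\star$ defined through the test functions.
- Proposition 6 produces a member of $\overline{\mathrm H}_0$ whose relative entropy rate is at most $I^\star$.
- Proposition 7 shows that every member of $\overline{\mathrm H}_0$ limits the speed of every test.

### 4.2. Upper bound

If $Q$ is stable, we take $V_0\sim\pi$ and define, for $g\in\mathscr G_1$,
$$\Gamma(g,P)=\mathrm E\log g(V_0,V_1)-\int\log Pg\,\mathrm d\pi .$$
If $Q$ is unstable, we define, for $g=1+f\in\mathscr G_2$,
$$\Gamma(g,P)=\mathrm E\log(1+f(A))-\log\Big(1+\int f\,\mathrm dP^\circ\Big).$$
Let $\mathscr G^{(m)}$ be the set of members of the relevant family among $g_1,\dots,g_m$. Put
$$I^\star=\lim_{m\to\infty}\ \inf_{P\in\mathrm H_0}\ \max_{g\in\mathscr G^{(m)}}\Gamma(g,P).$$
The limit is monotone. It is nonnegative because both families contain the constant $1$.

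**Proposition 5.** *The upper bounds of Theorem 4 hold with $I^\star$ in place of $I$.*

The proof is in the appendix. It must control $\ell_n(g,P)$ uniformly over $\mathrm H_0$, without any rate of convergence to stationarity.

**Proposition 6.** *If $I^\star<\infty$, then $K(Q,P)\le I^\star$ for some $P\in\overline{\mathrm H}_0$.*

*Proof.* Choose $P_m\in\mathrm H_0$ with $\Gamma(g,P_m)\le I^\star+1/m$ for all $g\in\mathscr G^{(m)}$.

If $Q$ is unstable, let $Y=\mathbb R$. If $Q$ is stable, let $Y=[0,\infty)\times[0,\infty)$, where in Setting 2 the point $0$ of the second factor is made isolated. For every nonnegative $f\in C_c(Y)$, the function $1+f$ is a uniform limit of members of the relevant family; in the stable case this is the Weierstrass theorem. Replacing $g$ by $\tilde g$ changes $\Gamma(g,P)$ by at most $2\|\log g-\log\tilde g\|_\infty$, for every $P$. Hence
$$\limsup_{m\to\infty}\Gamma(1+f,P_m)\le I^\star\qquad\text{for all nonnegative }f\in C_c(Y). \tag{5}$$

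We claim that, along a subsequence and for some $P\in\overline{\mathrm H}_0$, we have $P_m^\circ\to P^\circ$ and $P_m(x,\cdot)\to P(x,\cdot)$ vaguely for every $x$. The latter refers to the topology just put on the second factor.

In Setting 1, take a subsequence along which the law of $X(1)$ converges within $\mathrm H_0$. The processes can then be coupled so as to converge locally uniformly in probability [8, Thm. 15.17]. So $(A,B)$ converges in law, and the claim follows from (1).

In Setting 2, the claim follows from Proposition 2 unless $\theta_m\to\infty$. Suppose that $\theta_m\to\infty$. Under $Q$ we have $A<0$ with positive probability. In the stable case, $V_1<V_0$ also has positive stationary probability, because $\pi$ has unbounded support. So there is a nonnegative $f\in C_c(Y)$ with $\mathrm Ef>0$, supported in $\{z<0\}$ or in $\{y<x\}$ respectively. Under $P_m$, a decrease by at least $\delta$ has probability at most $e^{-\theta_m\delta}$. Hence $\Gamma(1+sf,P_m)\to\mathrm E\log(1+sf)$ for every $s>0$. For large $s$ this contradicts (5), and the claim is proved.

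Write $K(Q,P)=\mathrm{KL}(\mu\,|\,\mu')$, as in its definition. By (5), dominated convergence and Jensen's inequality,
$$\int\log(1+f)\,\mathrm d\mu-\log\Big(1+\int f\,\mathrm d\mu'\Big)\le I^\star\qquad\text{for all nonnegative }f\in C_c(Y). \tag{6}$$

Extend $\mu'$ to a probability measure $\bar\mu'$ on the one-point compactification of $Y$. By the Donsker–Varadhan formula [5, Lemma 1.4.3], $K(Q,P)$ is the supremum of
$$\int\log g\,\mathrm d\mu-\log\int g\,\mathrm d\bar\mu'$$
over continuous positive $g$ on this compact space. We may scale $g$ so that $\min g=1$. Apply (6) to $f=\chi\cdot(g-1)$, where $\chi\in C_c(Y)$ and $0\le\chi\uparrow1$. Since $1+\int f\,\mathrm d\mu'\le\int g\,\mathrm d\bar\mu'$, we obtain $K(Q,P)\le I^\star$. ∎

### 4.3. Lower bound

**Proposition 7.** *Let $P\in\overline{\mathrm H}_0$ with $K(Q,P)<\infty$. The lower bounds of Theorem 4 hold for all $0<t<1/K(Q,P)$.*

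*Proof.* Choose $\kappa>K(Q,P)$ with $t\kappa<1$, and put $n=\lfloor tb\rfloor$. Then $n\to\infty$ and $\alpha e^{n\kappa}\to0$ as $\alpha\downarrow0$. If $\mu$ has density $\lambda$ with respect to $\mu'$, then for every event $F$,
$$\mu(F)\le\mu(\log\lambda>n\kappa)+e^{n\kappa}\mu'(F). \tag{7}$$

*Stable case.* Let $\lambda(x,y)$ be the density of $\pi\otimes Q$ with respect to $\pi\otimes P$. Then $Q(x,\mathrm dy)=\lambda(x,y)P(x,\mathrm dy)$ for all $x$ in a set of full $\pi$-measure. Since $\pi$ is invariant, the chain almost surely stays in this set when started from $\pi$-almost any $x$. By the ergodic theorem, again for $\pi$-almost every $x$,
$$\frac1n\sum_{i\le n}\log\lambda(V_{i-1},V_i)\to K(Q,P)\qquad Q_x\text{-a.s.}$$
Apply (7) to the first $n$ observations, with $F=\{\tau\le n\}$, and use Corollary 3.

*Unstable case.* Fix $\alpha$ and $\tau\in\mathscr T_\alpha$. For $z\in\mathbb R^n$ put $x_i=x+z_1+\dots+z_i$. Let $F_x$ be the set of $z$ for which all $x_i$ are positive and $\tau\le n$ on the path $(x,x_1,\dots,x_n)$.

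For a Lévy input, the probability of a reflection in the first $n$ steps tends to zero as $x\to\infty$. The law of the $n$ increments therefore converges in total variation to the product law. For a limit model, (4) shows that the density of the increments is at least
$$\prod_{i\le n}\theta e^{\theta z_i}\big(v(x_i)-v(z_i)\big)\,\mathbf 1\{x_1,\dots,x_n>0\},$$
which increases to $\prod_ip^\circ(z_i)$ as $x\to\infty$. In either case Corollary 3 gives, as $x\to\infty$,
$$(P^\circ)^{\otimes n}(F_x)\le\alpha+o(1),\qquad Q_x(\tau\le n)\le(Q^\circ)^{\otimes n}(F_x)+o(1).$$
By (7),
$$\limsup_{x\to\infty}Q_x(\tau\le n)\le Q\Big(\sum_{i\le n}\log\frac{\mathrm dQ^\circ}{\mathrm dP^\circ}(A_i)>n\kappa\Big)+\alpha e^{n\kappa}.$$
The right side does not depend on $\tau$. It tends to zero by the law of large numbers. ∎

*Proof of Theorem 4.* Under $P\in\mathrm H_0$, each process $\exp\ell_n(g_j,P)$ is a positive martingale with mean one. If $\tau_\alpha<\infty$, then for some $j$ this martingale reaches $2^j/\alpha$. Ville's inequality gives $P_x(\tau_\alpha<\infty)\le\sum_j2^{-j}\alpha=\alpha$.

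Applying Propositions 5 and 7 to $\tau_\alpha$ shows that $I^\star\le K(Q,P)$ for every $P\in\overline{\mathrm H}_0$. With Proposition 6 we conclude that $I=I^\star$ and that the infimum is attained. The upper bounds now follow from Proposition 5. The lower bounds follow from Proposition 7, applied to a minimizer. ∎

*Remark 1.* Against stable inputs the proof uses only $\mathscr G_1$. In Setting 2, formula (2) expresses $Pg$, for $g\in\mathscr G_1$, in closed form through $\theta$, $u$ and $\varphi(1),\varphi(2),\ldots$. So the optimal sample size is reached without inverting a transform or approximating a likelihood. By contrast, the conditional likelihood ratio test of [12] sees the input only through $\theta$, and cannot separate two inputs with the same $\theta$. ◇

*Remark 2.* In Setting 1, with Poisson or equidistant sampling, $I>0$ if and only if $Q\notin\mathrm H_0$. Indeed, $K(Q,P)=0$ forces $P^\circ=Q^\circ$; in the stable case, let $x\to\infty$ through points where the two kernels agree. For these two sampling schemes the characteristic function of $A$ determines the input. ◇

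*Remark 3.* For unstable inputs the lower bound cannot hold for every fixed $x$ in general. Let $Q$ be a critically loaded M/M/1 input, let $\mathrm H_0$ consist of one Brownian motion, and use Poisson sampling. Then $I<\infty$, because $q^\circ$ is bounded with exponential tails and $p^\circ$ is a two-sided exponential density. Yet rejecting at the first $n\ge1$ with $V_n=0$ has level zero, and this test stops almost surely under $Q$. ◇

## 5. Subordinator input, two-sided tests and changepoints

### 5.1. Subordinator input

Let $\mathscr S$ be the class of inputs studied in [12]: $X(t)=J(t)-t$, where $J$ is a subordinator without drift. Write $\rho=\mathrm EJ(1)$. Under Poisson sampling these inputs have $\theta\ge\xi$ and $u=\xi/\theta$.

**Theorem 8.** *Let the sampling be Poisson, let $\mathrm H_0$ be any nonempty subset of $\mathscr S$, and let $Q\in\mathscr S$ with $\rho>0$.*

*(i) If $\varphi_Q$ is a pointwise limit of Laplace exponents from $\mathrm H_0$, then $Q_x(\tau<\infty)\le\alpha$ for all $\tau\in\mathscr T_\alpha$ and all $x$. Otherwise $I>0$, and $\mathrm E_x\tau_\alpha<\infty$ for all $\alpha$ and $x$.*

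*(ii) If $\rho\notin\{1,\infty\}$, then $\sup_{\tau\in\mathscr T_\alpha}Q_x(\tau\le tb)\to0$ as $\alpha\downarrow0$, for every $x\ge0$ and $0<t<1/I$. Consequently, for every $x\ge0$,*
$$\lim_{\alpha\downarrow0}\frac{\inf_{\tau\in\mathscr T_\alpha}\mathrm E_x\tau}{\log(1/\alpha)}=\lim_{\alpha\downarrow0}\frac{\mathrm E_x\tau_\alpha}{\log(1/\alpha)}=\frac1I .$$

*Proof of (i).* Suppose $\varphi_k\to\varphi_Q$ pointwise. Then $\theta_k\to\theta_Q$, and hence $u_k\to u_Q$. By (2) with $x=0$, the laws of $B$ converge weakly, so $v_k\to v_Q$ on $(0,\infty)$. Thus $Q\in\overline{\mathrm H}_0$, and Corollary 3 applies.

Conversely, suppose $I=0$. Then some sequence $P_k\in\mathrm H_0$ converges to a limit model $P$ with $K(Q,P)=0$.

If $Q$ is stable, then $\pi\{0\}=1-\rho>0$, so $P(0,\cdot)=Q(0,\cdot)$. Comparing the atoms gives $\theta_k\to\theta_Q$. By Proposition 2 and Scheffé's lemma, the laws of $B$ converge.

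If $Q$ is unstable, then $p^\circ=q^\circ$. Comparing these on $(-\infty,0)$ gives $\theta_k\to\theta_Q$. The laws of $A=B-L$ converge by Scheffé's lemma. Hence so do those of $B$, since the characteristic function of $L$ has no zeros.

In both cases (2) with $x=0$ yields $\varphi_k(s)\to\varphi_Q(s)$ for $s\ne\theta_Q$, and then for all $s$ by convexity. So $I>0$ whenever $\varphi_Q$ is not such a limit. Finiteness of $\mathrm E_x\tau_\alpha$ follows from Theorem 4, since $\tau_\alpha$ is monotone in $\alpha$. ∎

Part (ii) is proved in the appendix.

**Example 9** (Testing stability). Within $\mathscr S$, the hypothesis $\{\rho\le1\}$ equals $\{\varphi\ge0\}$, which is closed under pointwise limits. So $\tau_\alpha$ detects every overloaded input, with no assumption on the job sizes under the null. It does so optimally from every initial workload when $1<\rho<\infty$.

The reverse hypothesis $\{\rho\ge1\}$ cannot be tested against any alternative in $\mathscr S$ with $\rho>0$. Adding jumps of size $k$ at rate $1/k$ raises $\rho$ by one, and its effect on $\varphi$ vanishes as $k\to\infty$.

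A moment bound restores the symmetry. The classes $\{\mathrm EX(1)^2\le C,\ \pm\mathrm EX(1)\ge0\}$ are compact, so Setting 1 covers both, with two-sided jumps and equidistant sampling. ◇

*Remark 4.* Theorem 8(i) fails for equidistant sampling. Let $T_n=1$, and let $\mathrm H_0$ consist of the M/G/1 inputs with rational job sizes. Every M/M/1 input is a limit of these. However, if $V_{n-1}\ge1$, then $V_n-V_{n-1}$ is rational under $\mathrm H_0$. This gives a test of level zero and power one against M/M/1 input. So the smoothing described in Section 3 is a real effect of the sampling scheme. ◇

### 5.2. Two-sided tests

Let $\mathrm H_0$ and $\mathrm H_1$ each fall under Setting 1 or 2. Consider procedures that stop at a time $N$ and reject one hypothesis. We require that they wrongly reject $\mathrm H_0$ with probability at most $\alpha$, and $\mathrm H_1$ with probability at most $\beta$.

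**Corollary 10.** *Run the tests for $\mathrm H_0$ and $\mathrm H_1$ in parallel, at levels $\alpha$ and $\beta$, and follow the first rejection. This procedure meets the error constraints. Under every non-monotone $Q\in\mathrm H_1$, its sample size obeys the upper bounds of Theorem 4. As $\alpha,\beta\downarrow0$, the sample size of every procedure meeting the constraints obeys the lower bounds of Theorem 4, and those of Theorem 8 where that theorem applies. The same holds with the hypotheses interchanged.*

*Proof.* The error and upper bounds are immediate. Given any procedure, let $\tau=N$ if it rejects $\mathrm H_0$, and $\tau=\infty$ otherwise. Then $\tau\in\mathscr T_\alpha$ and $Q_x(N\le n)\le Q_x(\tau\le n)+\beta$. ∎

### 5.3. Changepoint detection

Suppose the input is an unknown $P\in\mathrm H_0$ up to observation $k\ge0$, and an unknown unstable $Q$ afterwards. Let $\mathscr N_\gamma$ be the class of alarm times $N$ with $P_x(N\le n)\le n/\gamma$ for all $n$, $x$ and $P\in\mathrm H_0$. The worst-case delay is
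$$d(N)=\sup_{P,x,k}\ \operatorname{ess\,sup}\ \mathrm E\big[(N-k)^+\,\big|\,V_0,\dots,V_k\big].$$
Let $\tau^{(k)}$ be the test $\tau_{1/\gamma}$ applied to $V_k,V_{k+1},\ldots$, and put $N_\gamma=\min_{k\ge0}(k+\tau^{(k)})$.

**Corollary 11.** *In Settings 1 and 2, $N_\gamma\in\mathscr N_\gamma$. For every unstable non-monotone $Q$ with $0<I<\infty$,*
$$d(N_\gamma)\sim\inf_{N\in\mathscr N_\gamma}d(N)\sim\frac{\log\gamma}{I}\qquad(\gamma\to\infty).$$

*Proof.* A union bound over $k<n$ gives $N_\gamma\in\mathscr N_\gamma$. The Markov property gives $d(N_\gamma)\le\sup_x\mathrm E_x\tau_{1/\gamma}$, which Theorem 4(ii) bounds.

For the lower bound, let $t<1/I$, $n=\lfloor t\log\gamma\rfloor$ and $N\in\mathscr N_\gamma$. The test that equals $N$ if $N\le n$, and $\infty$ otherwise, has level $n/\gamma$. Since $\log(\gamma/n)\sim\log\gamma$, Theorem 4(ii) gives $\sup_x\mathrm E_xN\ge(1-o(1))\,n$. This is the delay for $k=0$. ∎

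## 6. Discussion and concluding remarks

We have determined the first-order cost of testing a composite hypothesis from sampled workloads. For a stable system it is set by the stationary transitions, and for an unstable one by the increments of the net input. A single test attains both constants without knowing which case applies.

The results are of first order only. The remainder depends on how early suitable functions appear in the enumeration, and we give no bound on it. Evaluating $\ell_n$ requires a minimization over $\mathrm H_0$, which may be costly, and we have not studied numerical performance. The level is guaranteed for any choice of test functions, so in practice the families can be tailored to the alternatives of interest.

Two cases remain open. One is the optimal sample size for non-compact nulls outside Setting 2, where Remark 4 shows that taking the weak closure does not give the answer. The other is the optimal sample size from a fixed initial workload for unstable inputs not covered by Theorem 8. There the behaviour near zero can matter, as Remark 3 shows.

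## 7. Appendix: Proofs for Sections 4.2 and 5.1

*Proof of Proposition 5.* We may assume $I^\star>0$. Fix $0<r<I^\star$, and choose $m$ such that $\max_{g\in\mathscr G^{(m)}}\Gamma(g,P)\ge r$ for all $P\in\mathrm H_0$. In each case we construct a function $D\ge0$ of finite paths. With $D_n=D(V_0,\dots,V_n)$, it has two properties:

- **(a)** $\max_{g\in\mathscr G^{(m)}}\ell_n(g,P)\ge nr-D_n$ for all $P\in\mathrm H_0$;
- **(b)** $D_n\le Cn$ for a constant $C$, and $D$ is subadditive under concatenation of paths.

Put $b'=b+m\log2$. For $b\ge mr$, property (a) implies
$$\tau_\alpha\le\inf\{n:\ nr-D_n\ge b'\}, \tag{8}$$
because any such $n$ is at least $m$.

We also use a consequence of optional stopping. Let $Y_1,Y_2,\ldots$ be adapted, integrable and at most $M$, with conditional means at least $\eta>0$. The first index $N$ at which their sum reaches $a>0$ then satisfies
$$\mathrm EN\le(a+M)/\eta. \tag{9}$$

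*– Stable case.* By (1), the functions $x\mapsto P(x,\{0\})$ and $x\mapsto\int e^{-ky}P(x,\mathrm dy)$ are nonincreasing with values in $[0,1]$. The same is true of their products with $e^{-lx}$. For $g\in\mathscr G^{(m)}$, the function $Pg$ is a fixed linear combination of such products, and $Pg\ge\inf g>0$. So the total variation of $\log Pg$ is at most a constant $C_0$ that does not depend on $P$. Define
$$D_n=\sum_{g\in\mathscr G^{(m)}}\Big|\sum_{i\le n}\log g(V_{i-1},V_i)-n\!\int\!\log g\,\mathrm d(\pi\otimes Q)\Big|+C_0\sup_y\Big|\sum_{i\le n}\big(\mathbf 1\{V_{i-1}\le y\}-\pi[0,y]\big)\Big|.$$
Property (b) is clear. Integration by parts shows that the last term bounds $|\sum_{i\le n}\log Pg(V_{i-1})-n\int\log Pg\,\mathrm d\pi|$, which gives (a).

For the stationary chain, $D_n/n\to0$ almost surely, by the ergodic theorem and the resulting Glivenko–Cantelli theorem. By coupling, the same holds from every initial value.

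To pass to expectations we use regeneration. Choose $c>0$ with $Q(L\ge c)>0$. Let $\sigma_1<\sigma_2<\cdots$ be the times $n\ge1$ at which $V_{n-1}\le c\le L_n$. At such a time $V_n=B_n$. Hence the cycles $(V_{\sigma_j},\dots,V_{\sigma_{j+1}-1})$ are i.i.d. and independent of $\sigma_1$. In stationarity a regeneration has probability $\pi[0,c]\,Q(L\ge c)>0$, so Kac's formula shows that the mean cycle length is finite.

We also need $h(x):=\mathrm E_x\sigma_1<\infty$. If a cycle starts at time $0$ and has length $\zeta$, then
$$\mathrm E[h(V_n);\zeta>n]=\mathrm E(\zeta-n)^+<\infty\qquad\text{for each }n.$$
Since $\pi$ is the normalized occupation measure of a cycle, $h$ is finite $\pi$-almost everywhere. By (1), $h$ is nondecreasing. As $\pi$ has unbounded support, $h$ is finite everywhere.

Group the cycles into blocks of $k$. For a block, let $\Delta$ be its length and $D'$ the value of $D$ on its $\Delta-1$ internal transitions. As $k\to\infty$ we have $D'/k\to0$ almost surely. Also $D'/k\le C\Delta/k$, which is uniformly integrable. So for $0<\varepsilon<r/2$ we can fix $k$ with $\mathrm E(D'+C)\le\varepsilon\,\mathrm E\Delta$. We can then fix $M$ such that
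$$Y=\min\{r\Delta-D'-C,\ M\}\quad\text{satisfies}\quad \mathrm EY\ge(r-2\varepsilon)\,\mathrm E\Delta .$$
The term $C$ accounts for the transition into the next block. The pairs $(\Delta_j,Y_j)$ of successive blocks are i.i.d. By (b), at time $n=\sigma_1+\Delta_1+\dots+\Delta_j$,
$$nr-D_n\ge-C\sigma_1+Y_1+\dots+Y_j .$$
Apply (9) conditionally on $\sigma_1$, followed by (8) and Wald's identity. This gives
$$\mathrm E_x\tau_\alpha\le h(x)+\frac{b'+Ch(x)+M}{r-2\varepsilon}.$$
Divide by $b$, and let $\alpha\downarrow0$, $\varepsilon\downarrow0$ and $r\uparrow I^\star$, in this order.

*– Unstable case.* Let $[-R,R]$ contain the supports of all $f$ with $1+f\in\mathscr G^{(m)}$. For such $g=1+f$, recursion (1) gives
$$\log Pg(x)\le\log\Big(1+\int f\,\mathrm dP^\circ\Big)+\|f\|_\infty\,P(|B-x|\le R).$$
Define
$$\Lambda_n=\sup_y\#\{i\le n:\ |V_{i-1}-y|\le R\}.$$
With the data held fixed, $\sum_{i\le n}P(|B-V_{i-1}|\le R)\le\Lambda_n$ for every $P$. Hence (a) and (b) hold for
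$$D_n=\sum_{1+f\in\mathscr G^{(m)}}\Big(\Big|\sum_{i\le n}\log\big(1+f(V_i-V_{i-1})\big)-n\,\mathrm E\log(1+f(A))\Big|+\|f\|_\infty\Lambda_n\Big).$$

This functional is invariant under shifts of the path. Let $D_l^\circ$ and $\Lambda^\circ_l$ be the corresponding quantities for the random walk $Z_i=A_1+\dots+A_i$. We have
$$(\Lambda_l^\circ)^2\le\#\{0\le i,j<l:\ |Z_i-Z_j|\le2R\}.$$
Since $A$ is nondegenerate, $Q(|Z_i|\le2R)\to0$ by the Kolmogorov–Rogozin inequality [6]. Thus $\mathrm E\Lambda^\circ_l/l\to0$. With the law of large numbers, this gives $\mathrm ED^\circ_l/l\to0$.

By monotonicity, step $i$ is reflected with probability at most $\eta_i=Q_0(V_{i-1}<L_i)$, whatever the initial value. Since $Q$ is unstable, $\eta_i\to0$. Split $kl$ steps into $k$ groups of $l$. A group without reflection is a shifted random walk, so (b) gives
$$\sup_x\frac{\mathrm E_xD_{kl}}{kl}\le\frac{\mathrm ED_l^\circ}{l}+\frac Ck\sum_{i\le kl}\eta_i .$$
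Let $0<\varepsilon<r$. Choosing first $l$ and then $k$, we find $n_0=kl$ with $\sup_x\mathrm E_xD_{n_0}\le\varepsilon n_0$.

Let $Y_j$ be $rn_0$ minus the value of $D$ on the $j$th block of $n_0$ steps. Then $Y_j\le rn_0$, and its conditional mean is at least $(r-\varepsilon)n_0$. By (b), (8) and (9),
$$\sup_x\mathrm E_x\tau_\alpha\le\frac{b'+rn_0}{r-\varepsilon}.$$
We conclude as before. ∎

*Proof of Theorem 8(ii).* The displayed limits follow from the first assertion and Theorem 4. For the first assertion we may assume $I<\infty$. Let $P=(\theta,u,v)\in\overline{\mathrm H}_0$ attain $I$. Choose $\kappa>I$ with $t\kappa<1$, and put $n=\lfloor tb\rfloor$.

*– Positivity of the densities.* We have $\theta\ge\xi$, and $v\ge u=\xi/\theta>0$ on $[0,\infty)$. If $v$ were constant on $(0,\infty)$, then by (4) the model $P$ could not move upwards, and $K(Q,P)$ would be infinite.

So the measure $e^{\theta y}v'(y)\,\mathrm dy$ charges some interval $(a,c]$ with $a>0$. By Proposition 2(ii), the second inequality of Lemma 1(ii) passes to the limit. Hence this measure charges $(ja,jc]$ for every $j$, and $v$ is not eventually constant. Since $v'/v$ is nonincreasing, $v'>0$ on $(0,\infty)$. Thus $p$ and $p^\circ$ are strictly positive.

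*– The case $\rho<1$.* By positivity, $Q(x,\cdot)$ has density $\lambda=q/p$ with respect to $P(x,\cdot)$ for every $x$. The chain started at $x$ eventually coincides with the stationary chain. Therefore $n^{-1}\sum_{i\le n}\log\lambda(V_{i-1},V_i)\to I$ almost surely under $Q_x$. The claim follows from (7) and Corollary 3.

*– The case $1<\rho<\infty$.* We first compare $p$ with $p^\circ$. For $x>0$ and $x+z>0$, formula (4) gives
$$\log\frac{p^\circ(z)}{p(x,x+z)}\le\omega(x,z):=\log\frac{v(\infty)-v(z)}{v(x+z)-v(z)} .$$
Put $\omega_R(z)=\sup\{\omega(x,z):x\ge R,\ x+z>0\}$. Then $\omega_R(z)\downarrow0$ as $R\to\infty$. We claim that $\mathrm E\,\omega_1(A)<\infty$.

For $z<0$ we have $\omega_1(z)\le\log(1/u)$. Let $z\ge0$, so that $\omega_1(z)=\omega(1,z)$. Log-concavity and $u\le v\le1$ give $v'(y')\le v'(y)/u$ for $y'\ge y>0$. So for every integer $j\ge1$,
$$v(z+j)-v(z)\le\frac ju\big(v(z+1)-v(z)\big).$$
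By Proposition 2(iii), we also have $v(\infty)-v(z+j)\le e^{-\theta(z+j)}$. Adding the two bounds and multiplying by $\theta e^{\theta z}$ yields
$$p^\circ(z)\le\frac ju\,e^{-\omega_1(z)}p^\circ(z)+\theta e^{-\theta j}.$$
Take $j=\lceil\theta^{-1}\log(2\theta/p^\circ(z))\rceil$, which is at least $1$ because $p^\circ\le\theta$. The last term is then at most $p^\circ(z)/2$, so $\omega_1(z)\le\log(2j/u)\le\log(2/u)+j$.

It remains to note that
$$\mathrm E\log\frac1{p^\circ(A)}=I+\mathrm E\log\frac1{q^\circ(A)}<\infty .$$
Indeed, $q^\circ$ is bounded and $\mathrm E|A|<\infty$, so $A$ has finite differential entropy. This proves the claim. By dominated convergence, $\mathrm E\,\omega_R(A)\to0$.

Since $\mathrm EA>0$, the workload grows linearly, whereas $L_i/i\to0$. Almost surely, therefore, only finitely many steps are reflected. Given $\delta>0$, choose $k$ such that
$$G=\{V_i=V_{i-1}+A_i>0\text{ for all }i>k\}$$
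has $Q_x$-probability at least $1-\delta$.

On $G$ the data coincide with the process that follows (1) for $k$ steps and then moves as a random walk. On paths that are positive after time $k$, the law of that process has density
$$\lambda_n=\prod_{i\le k}\frac{q(V_{i-1},V_i)}{p(V_{i-1},V_i)}\prod_{k<i\le n}\frac{q^\circ(V_i-V_{i-1})}{p(V_{i-1},V_i)}$$
with respect to $P_x$. As in (7), Corollary 3 gives, for every $\tau\in\mathscr T_\alpha$,
$$Q_x(\tau\le n)\le\delta+Q_x(G,\ \log\lambda_n>n\kappa)+\alpha e^{n\kappa}. \tag{10}$$

On $G$ all factors of $\lambda_n$ are finite. For each $R\ge1$, and for all but finitely many $i$, the logarithm of the $i$th factor is at most
$$\log\frac{q^\circ(A_i)}{p^\circ(A_i)}+\omega_R(A_i).$$
By the strong law of large numbers, $\limsup_n n^{-1}\log\lambda_n\le I+\mathrm E\,\omega_R(A)$ almost surely on $G$. For large $R$ this is less than $\kappa$. So the right side of (10) tends to $\delta$ as $\alpha\downarrow0$, and $\delta$ was arbitrary. ∎
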